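# Sharp logarithmic entanglement lightcone in the interacting Anderson chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interactions carry quantum information through an Anderson-localized chain at least logarithmically in time. The model is the infinite random-field XXZ chain at any disorder strength, and no form of many-body localization is assumed. For almost every interaction strength $U$, we obtain the exact limiting profile of the lightcone in the fully polarized eigenstate. The profile is set by the single-particle Lyapunov exponent and density of states, and is independent of $U$. Inside the cone, a local quench generates entanglement of order one at arbitrarily large distances. For every $U\neq0$ we exclude an exponentially decaying zero-velocity Lieb-Robinson bound. The exclusion extends to infinite temperature and half filling for decay lengths below $1/\log2$.

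## I. INTRODUCTION

In one dimension, an arbitrarily weak random potential traps every single-particle state [1,2]. In a noninteracting chain it traps information as well, and the Lieb-Robinson bound [3] can be replaced by one that does not depend on time [4]. Interactions are believed to change this. In the theory of many-body localization (MBL), distant degrees of freedom dephase one another through exponentially weak couplings. Entanglement then grows logarithmically [5,6], and signals stay within a cone $x\lesssim\log t$ [7]. Deng, Li, Pixley, Wu, and Das Sarma [8] observed such a cone numerically after a local quench, in chains of up to 50 sites, and concluded that the logarithmic bound is saturated.

Rigorous work has since addressed one side of this picture. Elgart and Klein proved a logarithmic bound for the infinite random XXZ chain in fixed energy intervals [9]. Following Imbrie [10], two recent papers derive MBL at all energies from an assumption on level spacings [11,12]. Reference [12] also deduces a logarithmic bound, and removes the assumption for a weak-link Ising chain. These results, like those of Ref. [13], limit how fast information can move, and they would remain true if it did not move at all.

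The evidence that it does move comes from numerics, from perturbation theory [6,14], and from models whose dephasing couplings are postulated [15]. Large late-time entanglement has been proved for finite chains with nondegenerate gaps, but without a time scale [16]. We know of no earlier proof that the logarithmic cone of the random XXZ chain is filled. This leaves three questions. Does a signal of order one reach every distance in exponential time? What fixes the slope of the cone? Can a time-independent bound survive at some nonzero interaction?

We study the Hamiltonian of Ref. [8] on the infinite line. Let $C_0(x,t)$ be the squared commutator of two spins at distance $x$ in the polarized eigenstate. For every disorder strength and almost every $U$, we prove that its average over disorder and over times of order $T$ obeys
$$
\lim_{x\to\infty}\mathbb E\,\langle C_0(x,\cdot)\rangle_{T=e^{2sx}}=2\,[1-\nu(s)^2].\tag{1}
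$$
Here $\nu(s)$ is the fraction of single-particle states with Lyapunov exponent above $s$, and $s>0$ is any continuity point of $\nu$. The entanglement after a local quench follows the same cone. A second argument gives a weaker lower bound for every $U\ne0$, and both bounds have consequences at finite filling. The mechanism is the two-particle dephasing proposed by Serbyn, Papić, and Abanin [6], which we control without expanding in $U$.

## II. MODEL HAMILTONIAN

In spin variables and with unit hopping, the interacting Anderson chain is
$$
H=\sum_{j\in\mathbb Z}\big[-(\sigma_j^+\sigma_{j+1}^-+\mathrm{h.c.})+\mu_jn_j+Un_jn_{j+1}\big].\tag{2}
$$
Here $n_j=\sigma_j^+\sigma_j^-$, and the $\mu_j$ are independent and uniform on $[-W,W]$ with $W>0$. With $X_j=\sigma_j^++\sigma_j^-$ and $O(t)=e^{iHt}Oe^{-iHt}$, we define
$$
C_\rho(x,t)=\mathbb E_n\big\|[\sigma_0^+(t),X_x]\,|n\rangle\big\|^2,\qquad
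\langle f\rangle_T=\frac1T\int_0^\infty e^{-t/T}f(t)\,dt .
$$
The average $\mathbb E_n$ is over configurations in which each site is occupied independently with probability $\rho<1$. This is the infinite-temperature state at filling $\rho$. Any Lieb-Robinson bound on the operator norm also bounds $C_\rho^{1/2}$.

At $\rho=0$ the state is the polarized eigenstate $\Omega$, of energy zero. It is atypical but highly excited: filling the even sites with $\mu_j<0$, or those with $\mu_j>0$, gives energy density $-W/8$ or $+W/8$.

On one-particle states $\delta_j=\sigma_j^+\Omega$, the Hamiltonian is the Anderson operator $h$. For $j<k$ we identify $\sigma_j^+\sigma_k^+\Omega$ with $\delta_j\wedge\delta_k$. On two-particle states, $H=H_0+UD$, where $H_0=h\otimes1+1\otimes h$ and $D$ projects onto adjacent particles.

We use four standard facts about $h$. Throughout, $K$ and $c$ are positive constants independent of $x$ and $t$, and $x$ is large.

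**(F1) Localization** [2,17]. Almost surely $h$ has spectrum $[-2-W,2+W]$ and an orthonormal basis of real eigenfunctions $\varphi_a$ with simple eigenvalues $E_a$. The correlator $Q(j,k)=\sum_a|\varphi_a(j)\varphi_a(k)|$ obeys $\mathbb E\,Q(j,k)\le Ke^{-m|j-k|}$ for some $m>0$. The same bound holds, uniformly in $L$, for the restriction $h_\Lambda$ to $\Lambda=[-L,L]$.

**(F2) Decay rate** [18,19]. The Lyapunov exponent $\gamma(E)$ is continuous and positive. Put $\gamma_a=\gamma(E_a)$ and $r_a(j)=[\varphi_a(j)^2+\varphi_a(j+1)^2]^{1/2}$. Almost surely, $|j|^{-1}\log r_a(j)\to-\gamma_a$ as $|j|\to\infty$, for every $a$.

**(F3) Spectral averaging** [20]. If a Borel set $S$ does not depend on $\mu_0$, the $\mu_0$-average of $\langle\delta_0,1_S(h)\delta_0\rangle$ is at most $|S|/2W$.

**(F4) Minami's estimate** [21]. The restriction $h_\Lambda$ has two eigenvalues in a given interval $I$ with probability at most $K|\Lambda|^2|I|^2$. Hence it has a level spacing below $\kappa$ with probability at most $K|\Lambda|^2\kappa$.

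We write $\gamma_-$ and $\gamma_+$ for the minimum and maximum of $\gamma$ on the spectrum, and set
$$
q_j(s)=\sum_{a:\,\gamma_a>s}\varphi_a(j)^2,\qquad \nu(s)=\mathbb E\,q_0(s).
$$

## III. ABSENCE OF RESONANCES FOR A DISTANT PAIR

Particles created at $0$ and $x$ occupy the orbitals $a$ and $b$ with weight $\varphi_a(0)^2\varphi_b(x)^2$. Together with the disorder distribution, these weights define a probability measure $\mathbb P_x$ on triples $(\mu,a,b)$. A statement holds *typically* if its $\mathbb P_x$-probability tends to one as $x\to\infty$. The law of $(\mu,a)$ does not depend on $x$, and the law of $(\mu,b)$ is its translate.

We set
$$
\psi_{ab}=\varphi_a\wedge\varphi_b,\qquad E_{ab}=E_a+E_b,\qquad v=D\psi_{ab},\qquad w=\|v\|^2,
$$
and fix the scales
$$
L=x^2,\qquad B=[-2L,2L],\qquad \ell=\lceil(\log x)^2\rceil,\qquad g=e^{-\sqrt x}.
$$
Let $\Pi$ project onto the eigenvectors of $H_0$, other than $\psi_{ab}$, whose energies differ from $E_{ab}$ by less than $g$. We prove that for every $\epsilon>0$, typically $a\ne b$ and
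$$
\big|x^{-1}\log w+2\min(\gamma_a,\gamma_b)\big|\le\epsilon,\tag{3}
$$
$$
\|\Pi v\|\le e^{-cx^2}.\tag{4}
$$
The interaction strength plays no role in this section.

*Localization and level spacing.* By (F1) and Markov's inequality, typically
$$
Q(j,k)\le e^{-m|j-k|/2}\quad\text{for all } |j|\le L,\ |j-k|\ge\ell.\tag{5}
$$
Call an eigenfunction $\varphi$ *interior* if $\|1_{B^c}\varphi\|\le e^{-mL/8}$. Call it *attached* to $y\in\{0,x\}$ if $|\varphi(y)|\ge x^{-10}$.

By (5), an attached eigenfunction obeys $|\varphi(k)|\le x^{10}e^{-m|k-y|/2}$ for $|k-y|\ge\ell$. It is therefore interior, has weight $1-o(1)$ within distance $\ell$ of $y$, and is not attached to the other site. Typically $a$ is attached to $0$ and $b$ to $x$, so $a\ne b$.

Interior eigenfunctions restricted to $B$ are orthonormal eigenvectors of $h_B$ up to errors $Ke^{-mL/8}$. If two of their energies were closer than $x^{-6}$, then $h_B$ would have a spacing below $4x^{-6}$. By (F4), this has probability $O(x^{-2})$. Thus typically
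$$
|E_{a'}-E_{b'}|\ge x^{-6}\quad\text{for all interior }a'\ne b'.\tag{6}
$$

*Size of the coupling.* The components of $v$ are the Wronskians
$$
v_j=\varphi_a(j)\varphi_b(j+1)-\varphi_a(j+1)\varphi_b(j).
$$
The eigenvalue equations give $v_j-v_{j-1}=(E_a-E_b)\varphi_a(j)\varphi_b(j)$. Lagrange's identity then yields
$$
v_j^2\le r_a(j)^2r_b(j)^2=v_j^2+\frac{(v_{j+1}-v_{j-1})^2}{(E_a-E_b)^2}\le w\Big[1+\frac{2}{(E_a-E_b)^2}\Big].\tag{7}
$$
By (F2), $r_a(j)$ lies between $Y^{-1}e^{-(\gamma_a+\epsilon)|j|}$ and $Ye^{-(\gamma_a-\epsilon)|j|}$ for all $j$. The random constant $Y$ is finite and its law is independent of $x$, so typically $Y\le x$. The same holds for $r_b$ with $|j-x|$ in place of $|j|$.

Summing the left inequality of (7) gives the upper bound on $w$ in (3). For the lower bound, use (6) and the right inequality, at $j=x$ if $\gamma_a\le\gamma_b$ and at $j=0$ otherwise.

*Four-level resonances.* We next show that typically
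$$
|E_{a'b'}-E_{ab}|\ge g\quad\text{for all interior }a'\neq b'\text{ with }\{a',b'\}\ne\{a,b\}.\tag{8}
$$
Klopp's decorrelation estimates [22] treat the related problem of two levels near prescribed distinct energies. Here only their difference is prescribed, and we use a logarithmic-integral argument in the spirit of Ref. [19].

We first approximate energies by a set that does not depend on $\mu_0$. Let $h'$ be $h$ with $\mu_0$ replaced by zero. For an interval of sites $I$, define
$$
\mathcal E(I,\kappa)=\big\{e\in\kappa\mathbb Z:\ \mathrm{Tr}\,[1_I\,1_{[e-2\kappa,e+2\kappa]}(h')]\ge\tfrac12\big\}.
$$
Each energy lies in at most five of these windows, so $\mathcal E$ has at most $10|I|$ elements.

Suppose that $h\varphi=E\varphi$, with $\|\varphi\|=1$, $\|1_I\varphi\|\ge0.9$, and $W|\varphi(0)|\le\kappa/10$. Then $\|(h'-E)\varphi\|\le\kappa/10$, so $\|1_I1_{[E-\kappa,E+\kappa]}(h')\varphi\|\ge0.8$. The trace at the grid point nearest to $E$ is at least $0.64$, and hence
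$$
\mathrm{dist}\big(E,\mathcal E(I,\kappa)\big)\le\kappa.\tag{9}
$$

Suppose now that (8) fails, and that neither $a'$ nor $b'$ is attached to $0$. Apply (9) to $a'$, $b'$, and $b$, with $I=B$ and $\kappa=10Wx^{-10}$. Then $E_a$ lies within $3\kappa+g$ of $\mathcal E+\mathcal E-\mathcal E$. This neighborhood is independent of $\mu_0$ and has measure $O(x^{-4})$. By (F3), the event has $\mathbb P_x$-probability $O(x^{-4})$. Reflection handles the case in which neither index is attached to $x$.

In the remaining case we may take $a'$ attached to $0$ and $b'$ attached to $x$. The differences $E_{a'}-E_a$ and $E_b-E_{b'}$ agree to within $g$ and are not both zero. By (6), both have modulus at least $x^{-6}$. Apply (9) to $b$ and $b'$, with $I=[x-\ell,x+\ell]$ and $\kappa=g$. We obtain $\omega\in\mathcal E-\mathcal E$ such that
$$
|\omega|\ge\tfrac12x^{-6},\qquad |E_{a'}-E_a-\omega|\le3g.
$$
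There are $O(\ell^2)$ candidates for $\omega$, all bounded and independent of $\mu_0$.

The Schur complement formula gives
$$
G(z)=\langle\delta_0,(h-z)^{-1}\delta_0\rangle=[\mu_0-z-M(z)]^{-1}.
$$
Here $M$ is the sum of two half-line Green functions. It does not depend on $\mu_0$, and it is the Stieltjes transform of a positive measure of mass $2$. Define
$$
\Phi_\omega(z)=\omega+M(z+\omega+ig)-M(z+ig)=\frac1{G(z+ig)}-\frac1{G(z+\omega+ig)}.
$$
Since $a$ and $a'$ are attached to $0$, we have $\mathrm{Im}\,G\ge x^{-20}/(10g)$ at both $E_a+ig$ and $E_a+\omega+ig$. Therefore $|\Phi_\omega(E_a)|\le20x^{20}g\le\sqrt g$.

The function $\Phi_\omega$ can be this small only on a small set of energies. It is bounded and analytic on the closed upper half-plane. Since $|M'|\le\frac12$ for $\mathrm{Im}\,z\ge2$, we have $|\Phi_\omega(2i)|\ge|\omega|/2$.

Let $P$ be the Poisson measure on $\mathbb R$ seen from $2i$. Because $\mathrm{Im}\,M>0$, we have $|M|^{1/2}\le\sqrt2\,\mathrm{Re}\,(-iM)^{1/2}$, and the right side is harmonic. It follows that $\int|\Phi_\omega|^{1/2}dP\le K$, and so $\int\log^+|\Phi_\omega|\,dP\le K$. Subharmonicity of $\log|\Phi_\omega|$ now gives
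$$
\log\frac{|\omega|}2\le\int\log|\Phi_\omega|\,dP\le K-\frac{\sqrt x}{2}\,P\{|\Phi_\omega|\le\sqrt g\}.
$$
Within the spectrum, the set $\{|\Phi_\omega|\le\sqrt g\}$ thus has Lebesgue measure $O(x^{-1/2}\log x)$. Summing over $\omega$ and using (F3) bounds the probability of this case by $O(\ell^2x^{-1/2}\log x)$. This proves (8).

*Remote states.* Let $R$ project onto the eigenfunctions that are not interior. Each of them has $\sum_{k\notin B}|\varphi(k)|>e^{-mL/8}$. For $|j|\le L$, Eq. (5) gives
$$
\|R\delta_j\|\le e^{mL/8}\sum_{k\notin B}Q(j,k)\le Ke^{-3mL/8}.
$$
By (8), $\Pi$ annihilates the wedge product of any two interior eigenfunctions. Hence $\|\Pi(\delta_j\wedge\delta_{j+1})\|\le\|R\delta_j\|+\|R\delta_{j+1}\|$. This controls the components of $v$ with $|j|<L$. The other components have total norm at most $e^{-cL}$, because $|v_j|\le r_a(j)$ and $a$ is attached to $0$. Equation (4) follows.

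## IV. SCALING OF THE DEPHASING TIME

The effect of the interaction on a pair is measured by
$$
\chi_{ab}(t)=(e^{-iHt}-e^{-iE_{ab}t})\psi_{ab}.
$$
We show that the pair dephases at time $1/w$, up to subexponential factors. Precisely, there is a set of $U$ of full Lebesgue measure for which
$$
\mathbb E_x\Big|\big\langle\|\chi_{ab}\|^2\big\rangle_{T=e^{2sx}}-2\cdot\mathbf 1\{\min(\gamma_a,\gamma_b)\le s\}\Big|\longrightarrow0\tag{10}
$$
at every continuity point $s>0$ of $\nu$. Here $\mathbb E_x$ is the expectation under $\mathbb P_x$.

Write $\psi=\psi_{ab}$ and $A=H_0-E_{ab}$. The time average in (10) equals $2-2p(1/T)$, where
$$
p(\eta)=\mathrm{Re}\Big\langle\psi,\frac{\eta}{\eta+iA+iUD}\,\psi\Big\rangle=\Big\langle\psi,\frac{\eta^2}{\eta^2+(H-E_{ab})^2}\,\psi\Big\rangle.\tag{11}
$$
This function lies in $[0,1]$ and increases with $\eta$.

We apply Lloyd's Cauchy average [23] to the interaction. The resolvent in (11) is bounded and analytic for $\mathrm{Im}\,U\le0$. Its average with weight $dU/[\pi(1+U^2)]$ is therefore its value at $U=-i$. The averaged function is
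$$
\bar p(\eta)=\mathrm{Re}\langle\psi,u\rangle,\qquad(\eta+iA+D)u=\eta\psi.\tag{12}
$$
Pairing this equation with $u$ gives $\eta\|u\|^2+\|Du\|^2=\eta\,\mathrm{Re}\langle\psi,u\rangle$. Thus $\|u\|\le1$ and $\|Du\|\le\sqrt\eta$. Pairing it with $\psi$ gives $\eta\langle\psi,u\rangle+\langle v,Du\rangle=\eta$, so
$$
1-\bar p(\eta)\le\sqrt{w/\eta}.\tag{13}
$$

For the opposite bound, let $\eta\le1$. Equation (12) then gives $\|Au\|\le3\sqrt\eta$. Decompose
$$
v=w\psi+\Pi v+1_{\{|A|\ge g\}}v
$$
and pair with $u$. On the left, $|\langle v,u\rangle|=|\langle v,Du\rangle|\le\sqrt{w\eta}$. The last term on the right contributes at most $\sqrt w\,\|Au\|/g$. Hence
$$
\bar p(\eta)\le\frac4g\sqrt{\frac\eta w}+\frac{\|\Pi v\|}{w}.\tag{14}
$$

We now remove the average over $U$. Let $\mathcal T_x$ be the event that $w>0$ and $\|\Pi v\|\le e^{-x}w$. It does not depend on $U$, and it is typical by (3) and (4). With $\eta_\pm=w\exp(\pm x^{2/3})$, Eqs. (13) and (14) give
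$$
\int\frac{dU}{\pi(1+U^2)}\sum_x\mathbb E_x\Big[1_{\mathcal T_x}\big(1-p(\eta_+)+p(\eta_-)\big)\Big]<\infty.
$$
For almost every $U$ the sum converges. For such $U$, we have $p(\eta_+)\to1$ and $p(\eta_-)\to0$ in $\mathbb P_x$-probability.

By (3), typically $e^{-2sx}\ge\eta_+$ when $\min(\gamma_a,\gamma_b)>s+\epsilon$, and $e^{-2sx}\le\eta_-$ when $\min(\gamma_a,\gamma_b)\le s-\epsilon$. The intermediate range has probability at most $2[\nu(s-\epsilon)-\nu(s+\epsilon)]$. Using the monotonicity of $p$ and letting $\epsilon\to0$ proves (10).

## V. ENTANGLEMENT GROWTH

For a quench from an eigenstate, Ref. [8] found that the final entanglement gain decays exponentially with distance. A front defined by a fixed threshold then cannot be followed indefinitely. We therefore use a protocol with one probe spin.

We start from $(1+\sigma_x^+)\Omega/\sqrt2$ and quench site $0$ by a sudden $\pi/2$ rotation. This produces the product state
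$$
\tfrac12(1+\sigma_0^+)(1+\sigma_x^+)\Omega.
$$
Let $S_x(t)=-\log\mathrm{Tr}\,\varrho(t)^2$, where $\varrho(t)$ is the reduced state of the sites $j\le x/2$. This Rényi entropy is a lower bound on the von Neumann entropy.

The entropy and the commutator are both controlled by
$$
\Gamma(t)=\sum_{a,b}\varphi_a(0)^2\varphi_b(x)^2\,\|\chi_{ab}(t)\|^2.
$$
For every $U$, we prove that
$$
C_0(x,t)=\Gamma(t)+o(1),\qquad \tfrac18\Gamma(t)-o(1)\le S_x(t)\le\Gamma(t)\log2+o(1).\tag{15}
$$
The suprema of the errors over all $t$ tend to zero in probability as $x\to\infty$.

*The commutator.* For a one-particle state $f$,
$$
\sigma_j^+f=\delta_j\wedge(f-2\cdot1_{<j}f),\qquad \sigma_k^+f=(f-2\cdot1_{>k}f)\wedge\delta_k,\qquad\sigma_k^-f=f(k)\Omega.
$$
For $j<k$, the vector $[\sigma_j^+(t),X_k]\Omega$ therefore equals
$$
\zeta_{jk}(t)=e^{iHt}(\delta_j\wedge e^{-iht}\delta_k)-(e^{iht}\delta_j)\wedge\delta_k,\tag{16}
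$$
up to an error of norm at most $2\sum_{i\le j}Q(i,k)+2\sum_{i\ge k}Q(j,i)$. Expanding in eigenfunctions,
$$
\zeta_{0x}(t)=\sum_{a,b}\varphi_a(0)\varphi_b(x)\,e^{-iE_bt}\chi_{ab}(-t).
$$
We also need the vector
$$
\chi(t)=(e^{-iHt}-e^{-iH_0t})\,\delta_0\wedge\delta_x=\sum_{a,b}\varphi_a(0)\varphi_b(x)\,\chi_{ab}(t).
$$

Both vectors are bounded bilinear functions of $(\delta_0,\delta_x)$. Keep only the orbitals with $\varphi_a(0)^2\ge\tau$ and $\varphi_b(x)^2\ge\tau$. The resulting changes in $\zeta_{0x}$, $\chi$, and $\Gamma$ tend to zero in probability as $\tau\to0$, uniformly in $x$ and $t$.

At fixed $\tau$, at most $\tau^{-2}$ pairs remain, each of weight at least $\tau^2$. With probability tending to one, all of them satisfy (3) and (8). Since $\|(H-E_{ab})\chi_{ab}(t)\|\le2|U|\sqrt w$, two different pairs obey
$$
|\langle\chi_{ab}(t),\chi_{a'b'}(t)\rangle|\le2|U|(\sqrt w+\sqrt{w'})/g\longrightarrow0.
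$$
Also $\|\chi_{ab}(-t)\|=\|\chi_{ab}(t)\|$. Thus $\|\zeta_{0x}(t)\|^2$ and $\|\chi(t)\|^2$ both equal $\Gamma(t)+o(1)$, which proves the first part of (15).

*The entropy.* By (F1), $e^{-iht}\delta_0$ and $e^{-iht}\delta_x$ are within $o(1)$ of unit vectors $f$ and $f'$ supported to the left and right of the cut. Up to $o(1)$, the evolved state is
$$
\Xi=\tfrac12(\Omega+f+f'+\Psi),\qquad\Psi=e^{-iHt}\delta_0\wedge\delta_x.
$$
Both states have vacuum amplitude $\frac12$, and hence purity at least $\frac1{16}$. In particular $S_x\le\log16$, and the replacement changes $S_x$ by $o(1)$.

Put $d=\|\Psi-f\otimes f'\|=\|\chi(t)\|+o(1)$. Split $\Psi=\Psi_{20}+\Psi_{11}+\Psi_{02}$ according to the particle numbers on the two sides. By the Cauchy-Binet formula, $1-\mathrm{Tr}\,\varrho^2$ is twice the sum of the squared moduli of the $2\times2$ minors of the coefficient matrix of $\Xi$. Keeping the minors that contain the vacuum row and column gives
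$$
-\log\mathrm{Tr}\,\varrho^2\ge1-\mathrm{Tr}\,\varrho^2\ge\tfrac18\big\|\Psi_{11}-(f+\Psi_{20})\otimes(f'+\Psi_{02})\big\|^2\ge\tfrac18d^2.
$$

For the upper bound, let $\lambda$ be the largest eigenvalue of $\varrho$. The vacuum row gives $\lambda\ge\frac12$. Since $\Xi$ lies within $d/2$ of a product vector, $1-\lambda\le d^2/4$. Therefore
$$
-\log\mathrm{Tr}\,\varrho^2\le-2\log\lambda\le4(1-\lambda)\log2\le d^2\log2.
$$
This completes the proof of (15).

If $U=0$, then $\Gamma=0$. If the quench is omitted, the state remains within $o(1)$ of $(\Omega+f')/\sqrt2$. In either case $S_x(t)=o(1)$ at all times.

## VI. LOGARITHMIC LIGHTCONE

Combining (10) with (15) gives our main result.

**Theorem 1.** *For every $W>0$ and almost every $U\in\mathbb R$, the following hold as $x\to\infty$.*

*(i) Let $s>0$ be a continuity point of $\nu$, and let $T=e^{2sx}$. Then*
$$
\mathbb E\,\Big|\langle C_0(x,\cdot)\rangle_T-2[1-q_0(s)q_x(s)]\Big|\to0.
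$$
*In particular, Eq. (1) holds, and*
$$
\tfrac14[1-\nu(s)^2]-o(1)\le\mathbb E\langle S_x\rangle_T\le2\log2\,[1-\nu(s)^2]+o(1).
$$

*(ii) Fix a threshold $0<\Delta_0<\frac14$, and let $t(x)=\inf\{t\ge0:S_x(t)\ge\Delta_0\}$. For every $\epsilon>0$, with probability tending to one,*
$$
2\gamma_--\epsilon\le\frac{\log t(x)}x\le2\gamma_++\epsilon.
$$

*Proof.* The pairs with $\min(\gamma_a,\gamma_b)>s$ have total weight $q_0(s)q_x(s)$. Equations (10) and (15) give the first claim, since all quantities are bounded. The shift on independent fields is mixing, so $\mathbb E\,q_0(s)q_x(s)\to\nu(s)^2$. This gives the rest of (i).

For $s>\gamma_+$, we have $\langle S_x\rangle_T\ge\frac14-o(1)$ in probability. Times beyond $xT$ carry weight $e^{-x}$, so $t(x)\le xT$ with probability tending to one.

For $s<\gamma_-$, the inequality $\min(4,y^2)\le5y^2/(1+y^2)$ and Eq. (11) give
$$
\sup_{0\le t\le T}\|\chi_{ab}(t)\|^2\le5[1-p(1/T)].
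$$
By (10) and (15), $\sup_{t\le T}S_x(t)\to0$ in probability. Hence $t(x)>T$ with probability tending to one. ∎

The front thus has a leading edge at $x=\log t/(2\gamma_-)$ and a trailing edge at $x=\log t/(2\gamma_+)$. The density of states is supported on the whole spectrum, so $\nu(s)<1$ for every $s>\gamma_-$. The signal is therefore of order one immediately behind the leading edge. No Lieb-Robinson bound, whatever its tails, can confine information to a logarithmic cone of smaller slope.

The slopes are explicit at strong disorder. By (F3), the density of states is at most $1/2W$ on an interval of length $2W+4$, so it is asymptotically uniform. The Thouless formula [19] expresses $\gamma(E)$ as the average of $\log|E-E'|$ over this density. It gives
$$
\gamma_-=\log W-1+o(1),\qquad\gamma_+=\log 2W-1+o(1)\qquad(W\to\infty).
$$

## VII. ARBITRARY INTERACTION STRENGTH AND FINITE FILLING

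Theorem 1 omits a null set of interaction strengths and concerns $\rho=0$. The next result has neither restriction. It covers, for example, the values $U=1$ and $W=15$ used in Ref. [8].

**Theorem 2.** *Let $W>0$, $U\ne0$, and $0\le\rho<1$. Suppose that, for some $\alpha\ge0$ and $\xi>0$,*
$$
[\mathbb E\,C_\rho(y,t)]^{1/2}\le K(1+t)^\alpha e^{-|y|/\xi}\quad\text{for all }y\in\mathbb Z,\ t\ge0.\tag{17}
$$
*Then*
$$
\alpha\ge\frac{\xi^{-1}+\log(1-\rho)}{2\log(2W+3)}.\tag{18}
$$
*For almost every $U$, the denominator can be replaced by $2\gamma_-$.*

*Proof.* We first show that, for $s>\log(2W+3)$ and $T=e^{2sx}$,
$$
\max_{|y-x|\le2\sqrt x}\mathbb E\langle C_0(y,\cdot)\rangle_T\ge e^{-(\log x)^3}.\tag{19}
$$
The idea is to place the particles in two Lifshitz wells at the band edge, where the interaction shift has a definite sign.

We may take $U>0$. Indeed, a sign change on odd sites maps $H(\mu,U)$ to $-H(-\mu,-U)$, and complex conjugation reverses time. We also add $2+W$ to $h$, which changes $\sigma_j^+(t)$ only by a phase. Then
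$$
\langle f,hf\rangle=\sum_j\big[|f(j+1)-f(j)|^2+V_j|f(j)|^2\big],\qquad V_j=\mu_j+W\ge0.
$$
We keep the scales of Sec. III and put $\Lambda=[-L,L]$.

*Two wells.* Consider the event defined by the following conditions, for both $y=0$ and $y=x$.

1. $V_j\in[0,\ell^{-3}]$ on the well $|j-y|\le\ell$.
2. $V_j\in[\ell^{-2},\ell^{-2}+\ell^{-3}]$ for $\ell<|j-y|\le3\ell$.
3. In the remainder $B'$ of $B$, every run of $\lceil5\log x\rceil$ sites contains a site with $V_j\ge W$.
4. The correlators of $h$ and $h_\Lambda$ are at most $e^{-m|j-k|/2}$ for $j\in\Lambda$ and $|j-k|\ge\sqrt x/2$. All level spacings of $h_\Lambda$ exceed $g$.

Conditions 1 and 2 have probability $(2W\ell^3)^{-12\ell-2}$. Condition 3 is independent of them and has probability tending to one. By (F1) and (F4), condition 4 fails with probability at most $e^{-c\sqrt x}$. The event therefore has probability at least $e^{-K\ell\log\ell}$.

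On this event we bound $h$ from below by dropping gradient terms. Cut $B'$ into blocks whose lengths $n$ lie between $\lceil5\log x\rceil$ and twice that value. Each block has a site $j_0$ with $V_{j_0}\ge W$, and on the block
$$
|f(j)|^2\le2|f(j_0)|^2+2n\sum|\nabla f|^2.
$$
The quadratic form of the block is thus at least $c(\log x)^{-2}\ge3\ell^{-2}$.

On a well, the second Neumann eigenvalue is $4\sin^2[\pi/(4\ell+2)]\ge\ell^{-2}$. Writing $\theta_y$ for the normalized constant function on the well at $y$, we obtain
$$
h\ge\ell^{-2}\big(1_B+2\cdot1_{B'}-|\theta_0\rangle\langle\theta_0|-|\theta_x\rangle\langle\theta_x|\big).\tag{20}
$$
The third eigenvalue of $h_\Lambda$ is therefore at least $\ell^{-2}$.

Next take $f=1$ on a well, decreasing linearly to zero at distance $3\ell$ from its center. It obeys $\|f\|^2\le4\ell$ and
$$
\langle f,hf\rangle\le(\ell^{-2}+\ell^{-3})\|f\|^2-\ell^{-1}.
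$$
Hence the two lowest eigenvalues of $h_\Lambda$ are at most $0.8\,\ell^{-2}$.

By (20), each of these two eigenfunctions has squared overlap at least $0.1$ with some $\theta_y$. It therefore has amplitude at least $c\ell^{-1/2}$ at a site of that well. By condition 4, its amplitude is at most $e^{-m|k-y|/4}$ for $|k-y|\ge\sqrt x$. The two cannot belong to the same well, since a combination orthogonal to that $\theta_y$ would violate (20).

Call them $\varphi_a$ (near $0$) and $\varphi_b$ (near $x$). Extended by zero, they are eigenvectors of $h$ up to errors $e^{-cL}$. Define $\psi$, $w$, and $\chi_{ab}$ from them as before, and define $p$ by (11).

*The interaction shift.* The one-step transfer matrices and their inverses have norm at most $2W+3$. Evaluating (7) at the large-amplitude site of $\varphi_b$ gives
$$
w\ge(2W+3)^{-2x}e^{-o(x)}.
$$
On two-particle states in $\Lambda$,
$$
H_\Lambda-E_{ab}\ge\tfrac15\ell^{-2}(1-|\psi\rangle\langle\psi|)+UD.
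$$
Write such a state as $F=\beta\psi+F^\perp$, with $F^\perp$ orthogonal to $\psi$. Then $|\beta|\sqrt w\le\|DF\|+\|F^\perp\|$, so $w\|F\|^2\le2\|DF\|^2+3\|F^\perp\|^2$. It follows that
$$
H_\Lambda-E_{ab}\ge\frac{w}{2/U+15\ell^2}.\tag{21}
$$

*Passage to the infinite chain.* Let $\eta=1/T$ and $u=\eta[\eta+i(H-E_{ab})]^{-1}\psi$. Then $\|u\|\le1$ and $\|(H-E_{ab})u\|\le\eta$.

Let $Z$ be the set of two-particle configurations with $L/2<\max(|j|,|k|)\le2L$. Each has a particle in $B'$, and (20) implies $h\ge3\ell^{-2}1_{B'}$. Thus the restriction $H_Z$ obeys $H_Z-E_{ab}\ge\ell^{-2}$.

Expand $(H_Z-E_{ab})^{-1}$ in powers of $1-(H_Z-E_{ab})/K$, with $K\ge\|H_Z-E_{ab}\|$. Its block between two sets that are $n$ hops apart then has norm at most $\ell^2e^{-cn/\ell^2}$, as in the Combes-Thomas estimate [24]. We apply this to
$$
(H_Z-E_{ab})1_Zu=1_Z(H-E_{ab})u-1_ZH1_{Z^c}u.
$$
The last term is supported at least $L/3$ hops from the shell $\max(|j|,|k|)\in\{L,L+1\}$. Since $e^{-cL/\ell^2}\ll\eta$, the norm of $u$ on that shell is at most $K\ell^2\eta$.

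The restriction $u_\Lambda$ therefore obeys $\|(H_\Lambda-E_{ab})u_\Lambda\|\le K\ell^2\eta$. By (21),
$$
p(\eta)\le\|u_\Lambda\|\le K\ell^4\eta/w\longrightarrow0,
$$
and so $\langle\|\chi_{ab}\|^2\rangle_T\to2$.

Now multiply (16) by $\varphi_a(j)\varphi_b(k)$ and sum over $|j|,|k-x|\le\sqrt x$. The result is $e^{-iE_bt}\chi_{ab}(-t)$, up to an error $K(e^{-c\sqrt x}+te^{-cL})$. By the Cauchy-Schwarz inequality and condition 4,
$$
\sum_{j,k}\big\langle\|[\sigma_j^+(\cdot),X_k]\Omega\|^2\big\rangle_T\ge1
$$
on our event. The sum has $O(x)$ terms. Taking the expectation and using translation invariance proves (19).

*Finite filling.* Let $0<\rho<1$, $O=\sigma_0^+(t)$, and $f_y(n)=\|[O,X_y]|n\rangle\|$. Write $n^y$ for $n$ flipped at $y$. We have
$$
f_x(n^y)=\|[X_yOX_y,X_x]|n\rangle\|,\qquad X_yOX_y-O=X_y[O,X_y],
$$
and hence
$$
|f_x(n^y)-f_x(n)|\le f_y(n)+f_y(n^x).\tag{22}
$$

Draw $n$ at filling $\rho$ and empty the sites in $[-x,x]$. Then empty the sites $y=x+1,-x-1,x+2,\dots$ one at a time. Since $O$ is a norm limit of local operators, $f_x$ converges along this sequence to $C_0(x,t)^{1/2}$.

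After the step at $y$, at most $2|y|+1$ sites have been fixed. The laws of the current configuration and of its flip at $x$ have densities at most $K(1-\rho)^{-2|y|}$ relative to the original law. Summing (22) and using Minkowski's inequality gives
$$
[\mathbb E\,C_0(x,t)]^{1/2}\le K\sum_{|y|\ge x}(1-\rho)^{-|y|}\,[\mathbb E\,C_\rho(y,t)]^{1/2}.\tag{23}
$$
This also holds trivially for $\rho=0$.

Let $\kappa_\rho=\xi^{-1}+\log(1-\rho)$. If $\kappa_\rho\le0$, there is nothing to prove. Otherwise (17) and (23) give
$$
\mathbb E\langle C_0(x,\cdot)\rangle_T\le KT^{2\alpha}e^{-2\kappa_\rho x}\qquad(T\ge1).
$$
Comparison with (19) forces $2\alpha s\ge\kappa_\rho$ for every $s>\log(2W+3)$, which is (18). For almost every $U$, we compare with (1) instead and let $s$ decrease to $\gamma_-$ through continuity points of $\nu$. ∎

At $\rho=0$, Theorem 2 shows that the exponential zero-velocity bound of Ref. [4] holds in this model only for $U=0$. At half filling, it excludes a time-independent bound with $\xi<1/\log2$ for every $U\neq0$. Such a bound does hold at $U=0$ once $W$ is large [4,17].

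## VIII. CONCLUSION

We have proved that information in the infinite interacting Anderson chain spreads at least logarithmically, with no assumption on integrals of motion or many-body level statistics. For almost every interaction strength, the cone in the polarized state has the exact profile (1), and a local quench produces entanglement of order one inside it. For every nonzero interaction, the time dependence of an exponentially decaying Lieb-Robinson bound cannot be removed. These lower bounds on propagation were inferred numerically in Ref. [8], and they complement the upper bounds of Refs. [9,12].

Two questions remain open. We have not shown that $U=0$ is the only exception to Theorem 1. At finite filling, Theorem 2 constrains bounds of the form (17), but it does not give a signal of order one in typical half-filled eigenstates.

## REFERENCES

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

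[2] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[3] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[4] E. Hamza, R. Sims, and G. Stolz, Commun. Math. Phys. **315**, 215 (2012).

[5] M. Žnidarič, T. Prosen, and P. Prelovšek, Phys. Rev. B **77**, 064426 (2008); J. H. Bardarson, F. Pollmann, and J. E. Moore, Phys. Rev. Lett. **109**, 017202 (2012).

[6] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **110**, 260601 (2013).

[7] I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073.

[8] D.-L. Deng, X. Li, J. H. Pixley, Y.-L. Wu, and S. Das Sarma, arXiv:1607.08611.

[9] A. Elgart and A. Klein, arXiv:2602.01441; for finite chains, arXiv:2311.14188.

[10] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[11] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[12] D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.

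[13] B. Nachtergaele and J. Reschke, arXiv:1906.10167.

[14] M. Kim and D.-H. Kim, arXiv:2303.08801.

[15] M. Žnidarič, arXiv:1803.02874.

[16] Y. Huang, "Extensive entropy from unitary evolution," preprint (2021).

[17] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015).

[18] R. Carmona and J. Lacroix, *Spectral Theory of Random Schrödinger Operators* (Birkhäuser, 1990).

[19] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[20] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[21] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[22] F. Klopp, arXiv:1004.1261.

[23] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[24] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
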